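\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ind}{\mathrm{ind}}

\title[A Short Proof of the Anisotropic Multiplication Theorem]
{A Short Proof of the Multiplication Theorem \\ for Vector-Valued Anisotropic Function Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength{\parskip}{0.5\baselineskip}
\setlength{\parindent}{0pt}

\begin{abstract}
We give a short proof of the theorem of K\"ohne and Saal on $m$-linear multiplication in anisotropic vector-valued Besov spaces $B^{s,\omega}_p$ and Bessel potential spaces $H^{s,\omega}_p$. The only non-elementary tool is the scalar Hardy--Littlewood maximal theorem. The proof works in arbitrary Banach spaces, so neither the UMD property nor property~$(\alpha)$ is needed. It also removes three of the six constraints on the parameters, one of which had been conjectured to be superfluous, and it weakens a fourth.
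\end{abstract}
\maketitle

\section*{Introduction}

To solve a quasilinear parabolic problem by maximal regularity, one has to estimate products in the function spaces dictated by the linearization. These spaces are anisotropic, since time and space scale differently. They are often vector-valued, for instance when a function on an interface multiplies a function in the bulk. The borderline cases of the product estimates matter, because they determine the admissible range of integrability exponents; see \cite[Section~5]{KS} for free boundary problems and \cite{DS} for fluid-structure interaction.

For scalar-valued spaces such estimates are usually derived from the paraproduct decomposition, which goes back to {\scshape J.~Peetre}, {\scshape H.~Triebel} and {\scshape J.-M.~Bony}. We refer to \cite{RS,ST}, and to {\scshape J.~Johnsen} \cite{Jo} for the anisotropic case. Vector-valued Sobolev and Besov spaces were treated by {\scshape H.~Amann} \cite{Am91,Am19}. A theorem for $m$ factors that includes the anisotropic vector-valued Bessel potential scale is due to {\scshape M.~K\"ohne} and {\scshape J.~Saal} \cite[Theorem~1.7]{KS}. Their proof consists of a reduction and six cases. It optimizes over all ways of distributing derivatives among the factors, and it relies on difference norms, on real and complex interpolation, and on Fourier multiplier theory in UMD-spaces.

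The scalar proofs do not carry over directly, because the square function description of $H^s_p(\bR^n,E)$ holds only if $E$ is isomorphic to a Hilbert space \cite{HM}. The work closest to ours in method is that of {\scshape M.~Meyries} and {\scshape M.~Veraar} \cite{MV} on isotropic spaces. They estimate two of the three paraproducts by means of the embeddings $F^s_{p,1}\hookrightarrow H^s_p\hookrightarrow F^s_{p,\infty}$. For the third they use randomized Littlewood--Paley theory in UMD-spaces, together with an $\mathcal R$-boundedness condition if the multiplier is operator-valued. A fractional Leibniz rule in UMD-spaces was obtained in \cite{DLMV} from multilinear singular integral theory.

The purpose of this paper is to show that the multiplication theorem needs none of this machinery. Consider two factors $u$ and $v$, and let $P_j$ and $S_j$ be the dyadic blocks and their partial sums. We apply the Bessel potential $J^s$ to the part of $uv$ in which $v$ has the higher frequency, and we sum over the \emph{lower} frequency last:
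\[
J^s\sum_j P_ju\cdot(1-S_{j-1})v=\sum_j P_ju\cdot(1-S_{j-1})J^sv+\text{commutators}.
\]
The sum on the right is bounded pointwise by $\sum_j|P_ju|$ times the maximal function of $|J^sv|$, and the commutators gain a geometric factor. Moreover, $\sum_j|P_ju|$ obeys the same Sobolev inequality as $u$, even at the critical exponent. Hence all series converge absolutely, and the geometry of the Banach spaces plays no role. This has the following consequences:
\begin{itemize}
\item one decomposition serves for both scales, for mixtures of them, and for all $s>0$;
\item all $s$ derivatives fall on a single factor, so there is nothing to optimize;
\item no interpolation of function spaces, singular integral, randomization or vector-valued maximal inequality is used.
\end{itemize}

The ingredients are classical. Lemma~\ref{lem:embedding} is a form of the embedding of {\scshape B.~Jawerth} \cite{Ja}, proved by the splitting argument of {\scshape L.\,I.~Hedberg} \cite{He}; see also \cite{BM}. The idea of studying vector-valued Bessel potential spaces through $F^s_{p,1}$ and $F^s_{p,\infty}$ is due to {\scshape H.-J.~Schmeisser} and {\scshape W.~Sickel}, cf.~\cite{SS,MV}. Commuting $J^s$ with a factor goes back to \cite{KP,KPV}. The convex combination in Lemma~\ref{lem:exponents} is the one used in \cite[Lemma~A.1]{KS}. Our contribution is to combine them as above, and we prove each of them in the form in which it is needed.

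Section~\ref{sec:main} fixes the notation, states the results and compares them with \cite{KS}. Section~\ref{sec:proof} contains the proof of the main theorem. Some routine kernel estimates and a density statement are verified in the appendix.

\section{Notation and Main Results}\label{sec:main}

\subsection{Anisotropic Function Spaces}
Let $\nu\in\bN$, let $n,\omega\in\bN^\nu$, and write $\bR^n=\bR^{n_1}\times\dots\times\bR^{n_\nu}$. We denote by $\dot\omega$ the least common multiple of $\omega_1,\dots,\omega_\nu$. For $x=(x_1,\dots,x_\nu)\in\bR^n$ and $\tau>0$ we set
\[
d:=\sum_{i=1}^\nu\omega_in_i,\qquad
\delta_\tau x:=(\tau^{\omega_1}x_1,\dots,\tau^{\omega_\nu}x_\nu),\qquad
|x|_\omega:=\max_i|x_i|^{1/\omega_i}.
\]
Then $\det\delta_\tau=\tau^d$ and $|\delta_\tau x|_\omega=\tau|x|_\omega$, and $|\cdot|_\omega$ satisfies the triangle inequality. If $u$ takes values in a Banach space, then $|u|$ is its pointwise norm and $\|u\|_q$ is its $L_q$-norm. The \emph{spectrum} of $u$ is the support of its Fourier transform. Real Banach spaces are complexified.

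Fix $\varphi\in C_c^\infty(\bR^n)$ with $\varphi(\xi)=1$ for $|\xi|_\omega\le1$ and $\varphi(\xi)=0$ for $|\xi|_\omega\ge2$. For $t\in\bR$ and $k\in\bN_0$ let $J^t$ and $S_k$ be the Fourier multipliers with the symbols
\[
\Big(1+\sum_{i=1}^\nu|\xi_i|^{2\dot\omega/\omega_i}\Big)^{t/2\dot\omega}
\qquad\text{and}\qquad\varphi(\delta_{2^{-k}}\xi),
\]
and put $P_k:=S_k-S_{k-1}$ with $S_{-1}:=0$. Given a Banach space $E$, $s\ge0$ and $1<p<\infty$, the Bessel potential space $H^{s,\omega}_p(\bR^n,E):=J^{-s}L_p(\bR^n,E)$ and the Besov space $B^{s,\omega}_p(\bR^n,E)$ are the Banach spaces of tempered distributions with the norms
\[
\|u\|_{H^{s,\omega}_p}:=\|J^su\|_p,\qquad
\|u\|_{B^{s,\omega}_p}:=\Big(\sum_{k\ge0}2^{ksp}\|P_ku\|_p^p\Big)^{1/p}.
\]
These are the spaces of \cite{KS}. There the usual dyadic definition of $B^{s,\omega}_p$ is replaced by the equivalent description $(H^{s-\epsilon,\omega}_p,H^{s+\epsilon,\omega}_p)_{1/2,p}$, cf.~\cite[Theorem~3.7.1~(iv)]{Am09}. The Sobolev index of either space is $(s-d/p)/\dot\omega$.

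\subsection{Multiplication in Anisotropic Function Spaces}
Let $m\in\bN$, let $E_1,\dots,E_m,E$ be arbitrary Banach spaces, and let $\bullet:E_1\times\dots\times E_m\to E$ be continuous and $m$-linear. Let $X_1,\dots,X_m,X\in\{B,H\}$, let $0\le s_1,\dots,s_m,s<\infty$, and let $1<p_1,\dots,p_m,p<\infty$. We abbreviate
\[
\ind_j:=\frac1{\dot\omega}\Big(s_j-\frac d{p_j}\Big),\qquad
\ind:=\frac1{\dot\omega}\Big(s-\frac dp\Big).
\]

\begin{theorem}\label{thm:main}
Suppose that
\[
\textup{(i)}\ \ s\le\min_js_j,\qquad
\textup{(ii)}\ \ \frac1p\le\sum_{j=1}^m\frac1{p_j},\qquad
\textup{(iii)}\ \ \ind\le\sum_{j\in I}\ind_j\ \text{ for all }\varnothing\ne I\subseteq\{1,\dots,m\},
\]
and that the following constraints hold:
\begin{itemize}
\item[(a)] if $X_j\ne X$, then $s_j>s$;
\item[(b)] if $X=B$, then $s>0$, and $s_j=s$ implies $p_j=p$;
\item[(f\,$'$)] \textup{(iii)} is strict for each $I$ with $|I|\ge2$ that contains some $j$ with $\ind_j=0$.
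\end{itemize}
Then the pointwise product of Schwartz functions has a unique continuous $m$-linear extension
\[
\bullet:[X_1]^{s_1,\omega}_{p_1}(\bR^n,E_1)\times\dots\times[X_m]^{s_m,\omega}_{p_m}(\bR^n,E_m)\longrightarrow X^{s,\omega}_p(\bR^n,E),
\]
and this extension is the pointwise product almost everywhere.
\end{theorem}

The proof is given in Section~\ref{sec:proof}. We first compare the statement with the original one.

\begin{remark}
(a) Theorem~\ref{thm:main} contains \cite[Theorem~1.7]{KS}. The smallest of the sums in (iii) is $\min_j\ind_j$ if no index is negative, and is the sum of the negative indices otherwise. Thus (i)--(iii), (a) and (b) are the conditions of the same names in \cite{KS}. Constraint (f) of \cite{KS} demands that (iii) be strict for \emph{all} $I$ as soon as some $\ind_j$ vanishes, so it implies (f\,$'$).

(b) In \cite{KS} the Banach spaces are UMD-spaces, with property~$(\alpha)$ unless $\omega_1=\dots=\omega_\nu$, and three further constraints are imposed:
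\begin{itemize}
\item[(c)] if $X=B$, then (iii) is strict for all $I$, or $\max_jp_j\le p$;
\item[(d)] if $X=H$, then $s\in\dot\omega\bN_0$, or (i) is strict, or (ii) is an equality;
\item[(e)] if $X_j\ne X$ for some $j$, then (ii) is strict, or (iii) is strict for all $I$.
\end{itemize}
None of these assumptions is needed. For (d) this confirms the conjecture in \cite[Remark~1.8~(h)]{KS}.

(c) Unlike (f), constraint (f\,$'$) admits the embedding $H^2_2(\bR^2)\cdot H^1_2(\bR^2)\hookrightarrow H^1_2(\bR^2)$, which requires a separate interpolation in \cite[Remark~1.8~(k)]{KS}.
\end{remark}

The results on algebras and multipliers in \cite[Theorems~1.5~(b) and~1.9]{KS} are now special cases, and they no longer require $s\in\dot\omega\bN_0$ for $X=H$.

\begin{corollary}
Suppose that \textup{(i)}, \textup{(a)} and \textup{(b)} hold, that $(X_\ell,s_\ell,p_\ell)=(X,s,p)$ for some $\ell$, and that $\ind_j>0$ and $\ind_j\ge\ind$ for $j\ne\ell$. Then the conclusion of Theorem~\ref{thm:main} holds. In particular, $X^{s,\omega}_p(\bR^n,E)$ is a multiplication algebra for every Banach algebra $E$ and all $s>d/p$.
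\end{corollary}

\begin{proof}
Conditions (ii) and (iii) are immediate. Only $\ind_\ell$ can vanish, and (iii) is strict whenever $I\supsetneq\{\ell\}$. This gives (f\,$'$).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Multiplication in Anisotropic Function Spaces}\label{sec:proof}

Let $\cS_c$ be the class of Schwartz functions with compact spectrum. By (a) and (b), each space in the theorem has positive smoothness or is a Lebesgue space. It therefore embeds into a Lebesgue space and contains $\cS_c$ as a dense subspace, see Lemma~\ref{lem:density}. So it suffices to prove that
\begin{equation}\label{eq:goal}
\|u_1\bullet\dots\bullet u_m\|_{X^{s,\omega}_p}\lesssim1
\qquad\text{for all }u_j\in\cS_c\text{ with }\|u_j\|_{[X_j]^{s_j,\omega}_{p_j}}\le1.
\end{equation}
Indeed, density then gives a unique extension, and passing to subsequences that converge almost everywhere identifies it with the pointwise product. Functions in $\cS_c$ have only finitely many non-zero blocks, so their block expansions may be rearranged freely. Constants implied by $\lesssim$ are independent of the functions, the points and the dyadic indices.

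\subsection{Preliminaries}
In this subsection $X\in\{B,H\}$, $s\ge0$ and $1<p<\infty$ are arbitrary. For $g\ge0$ and $u\in\cS_c$ we put
\begin{gather*}
\eta_k(x):=2^{kd}(1+2^k|x|_\omega)^{-d-1},\qquad Mg:=\sup_{k\ge0}\eta_k*g,\\
P_k^*u:=\eta_k*|P_ku|,\qquad G^tu:=\sum_{k\ge0}2^{kt}P_k^*u.
\end{gather*}
Let $K^t_k$ be the convolution kernel of $J^tP_k$. We use the following standard facts, which are proved in Lemma~\ref{lem:kernels}. The operator $M$ is bounded on $L_q(\bR^n)$ for $1<q\le\infty$, and
\begin{equation}\label{eq:kernel}
|K^t_k(x)|\lesssim2^{kt}(1+2^k|x|_\omega)^{-1}\eta_k(x),\qquad|S_ku|\lesssim M|u|.
\end{equation}
Moreover, for $|x-y|_\omega\le2^{-k}$ we have
\begin{equation}\label{eq:local}
|P_ku(y)|\lesssim P_k^*u(x),\qquad
|P_ku(y)-P_ku(x)|\lesssim2^k|x-y|_\omega\,P_k^*u(x).
\end{equation}

In both scales the norm has the form $\|u\|_{X^{s,\omega}_p}=\|Nu\|_p$, where
\[
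Nu:=|J^su|\quad\text{if }X=H,\qquad
Nu:=\Big(\sum_k2^{ksp}|P_ku|^p\Big)^{1/p}\quad\text{if }X=B.
\]
In both cases
\begin{equation}\label{eq:sandwich}
\Big\|\sup_k2^{ks}|P_ku|\Big\|_q\lesssim\|Nu\|_q\lesssim\|G^su\|_q,\qquad1<q\le\infty.
\end{equation}
For $X=B$ this follows from $\ell_1\subset\ell_p\subset\ell_\infty$ and \eqref{eq:local}. For $X=H$ it follows from \eqref{eq:kernel} and the boundedness of $M$, since $P_ku=K^{-s}_k*J^su$ and $J^su=\sum_{|i-k|\le1}K^s_i*P_ku$.

The next lemma is the only Sobolev type embedding that we need.

\begin{lemma}\label{lem:embedding}
Let $t<s$ and $p\le q\le\infty$. Suppose that $s-t\ge d/p-d/q$, with strict inequality if $q=\infty$. Then $\|G^tu\|_q\lesssim\|u\|_{X^{s,\omega}_p}$ for $u\in\cS_c$.
\end{lemma}

\begin{proof}
Let $g:=\sup_k2^{ks}|P_ku|$ and $\gamma:=s-t>0$. By \eqref{eq:sandwich} it suffices to show that $\|G^tu\|_q\lesssim1$ if $\|g\|_p=1$. In that case $\eta_k*g\le\|\eta_k\|_{p'}\lesssim2^{kd/p}$, and hence
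\[
G^tu\lesssim\sum_{k\ge0}2^{-k\gamma}\min\{Mg,\,2^{kd/p}\}.
\]
We claim that this sum is $\lesssim(Mg)^{p/q}$, which proves the lemma. If $\gamma>d/p-d/q$, we bound the minimum by $(Mg)^{p/q}2^{k(d/p-d/q)}$ and sum the geometric series. If $\gamma=d/p-d/q$, then $0<\gamma<d/p$, and we split the sum according to whether $2^{kd/p}\le Mg$ or not. Both parts are geometric series, and both are $\lesssim(Mg)^{1-\gamma p/d}=(Mg)^{p/q}$.
\end{proof}

\subsection{The Choice of Exponents}
From now on the parameters are those of Theorem~\ref{thm:main}, and the $u_j$ are as in \eqref{eq:goal}. For each $\ell$ we choose H\"older exponents that allow all $s$ derivatives to fall on $u_\ell$.

\begin{lemma}\label{lem:exponents}
Fix $\ell\in\{1,\dots,m\}$, and put $t_\ell:=s$ and $t_j:=0$ for $j\ne\ell$. Then there are $q_j\in[p_j,\infty]$ such that $\sum_j1/q_j=1/p$ and $s_j-t_j\ge d/p_j-d/q_j$, with strict inequality if $q_j=\infty$. In particular, $q_j=p_j$ if $s_j=t_j$.
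\end{lemma}

\begin{proof}
Put $\lambda_j:=1/p_j-(s_j-t_j)/d=(t_j-\dot\omega\,\ind_j)/d$, so that the required inequality reads $1/q_j\ge\lambda_j$. By (i) we have $\lambda_j^+:=\max\{\lambda_j,0\}\le1/p_j$. We claim that $D:=1/p-\sum_j\lambda_j^+$ is non-negative, and positive if some $\lambda_j$ vanishes. This is clear if $I:=\{i:\lambda_i>0\}$ is empty. Otherwise
\[
d\cdot D=\Big(s-\sum_{i\in I}t_i\Big)+\dot\omega\Big(\sum_{i\in I}\ind_i-\ind\Big),
\]
and both brackets are non-negative, the second by (iii). Suppose that $\lambda_j=0$, so that $j\notin I$. If $t_j>0$, then the first bracket is positive. If $t_j=0$, then $\ind_j=0$, and the second bracket is positive by (f\,$'$) for $I\cup\{j\}$. This proves the claim.

By the claim and (ii) there is $\theta\in[0,1]$ for which the numbers $1/q_j:=(1-\theta)\lambda_j^++\theta/p_j$ add up to $1/p$. They satisfy $\lambda_j\le1/q_j\le1/p_j$. If $q_j=\infty$, then $\theta=0$, hence $D=0$, and therefore $\lambda_j\ne0=1/q_j$.
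\end{proof}

\subsection{The Case $s=0$}
Here $X=H$ by (b), so the target space is $L_p(\bR^n,E)$. Take the $q_j$ from Lemma~\ref{lem:exponents}. If $s_j>0$, then $\|u_j\|_{q_j}\lesssim\|G^0u_j\|_{q_j}\lesssim1$ by \eqref{eq:local} and Lemma~\ref{lem:embedding}. If $s_j=0$, then $q_j=p_j$, and $X_j=H$ by (a), so that $\|u_j\|_{q_j}\le1$. H\"older's inequality gives \eqref{eq:goal}.

\subsection{The Decomposition for $s>0$}
We expand the product into the terms $P_{k_1}u_1\bullet\dots\bullet P_{k_m}u_m$ and sort them into $m$ groups, according to the first position $\ell$ at which $\max_jk_j$ is attained. It suffices to fix $\ell$ and to estimate the sum $\Pi$ of the terms in the $\ell$-th group.

Write $v:=u_\ell$. For $\mu=(k_j)_{j\ne\ell}$ let $\kappa_\mu$ be the least $k\in\bN_0$ with $k>k_j$ for $j<\ell$ and $k\ge k_j$ for $j>\ell$. Define $b_\mu:\bR^n\to\cL(E_\ell,E)$ by
\[
b_\mu(x)e:=P_{k_1}u_1(x)\bullet\dots\bullet e\bullet\dots\bullet P_{k_m}u_m(x),
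\]
with $e$ in the $\ell$-th position. Then, using \eqref{eq:local},
\begin{equation}\label{eq:Pi}
\Pi=\sum_\mu\sum_{k\ge\kappa_\mu}b_\mu P_kv,\qquad
|b_\mu|\lesssim\beta_\mu:=\prod_{j\ne\ell}P^*_{k_j}u_j,\qquad
V:=\sum_\mu\beta_\mu=\prod_{j\ne\ell}G^0u_j.
\end{equation}
(If $m=1$, there is a single, empty $\mu$, with $\kappa_\mu=0$ and $\beta_\mu=1$.) For $k\ge\kappa_\mu$ the spectrum of $b_\mu P_kv$ lies in $\{|\xi|_\omega\le m2^{k+1}\}\subseteq\{|\xi|_\omega\le2^{k+m}\}$. Hence
\begin{equation}\label{eq:spectrum}
P_i(b_\mu P_kv)=0\quad\text{and}\quad P_iP_kv=0\qquad\text{for }i>k+m.
\end{equation}

Take the $q_j$ from Lemma~\ref{lem:exponents}, and put $q:=q_\ell$ and $1/r:=1/p-1/q=\sum_{j\ne\ell}1/q_j$. With $N$ formed from the parameters $X,s,p$ of the target space, we have
\begin{equation}\label{eq:factors}
\|V\|_r\lesssim1,\qquad\|Nv\|_q\lesssim1.
\end{equation}
The first bound follows from H\"older's inequality and Lemma~\ref{lem:embedding}, since $s_j\ge s>0$. If $s_\ell>s$, the second follows from \eqref{eq:sandwich} and the same lemma. If $s_\ell=s$, then $q=p_\ell$, and by (a) and (b) the quantity $\|Nv\|_q$ is exactly the norm of $v$ in $[X_\ell]^{s_\ell,\omega}_{p_\ell}$.

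It remains to deduce $\|\Pi\|_{X^{s,\omega}_p}\lesssim1$ from \eqref{eq:factors}.

\subsection{The Case $X=B$}
By \eqref{eq:kernel} the $P_i$ are uniformly bounded on $L_p(\bR^n,E)$. Thus \eqref{eq:Pi} and \eqref{eq:spectrum} give
\[
2^{is}\|P_i\Pi\|_p\lesssim\sum_{k\ge i-m}2^{(i-k)s}\,\big\|V\,2^{ks}|P_kv|\big\|_p.
\]
Since $s>0$, Young's inequality for sequences yields
\[
\|\Pi\|_{B^{s,\omega}_p}\lesssim\Big(\sum_k\big\|V\,2^{ks}|P_kv|\big\|_p^p\Big)^{1/p}
=\|V\,Nv\|_p\le\|V\|_r\|Nv\|_q\lesssim1.
\]

\subsection{The Case $X=H$, $s>0$}
By \eqref{eq:spectrum}, the operator $J^s$ acts on both $b_\mu P_kv$ and $P_kv$ as convolution with $\sum_{i\le k+m}K^s_i$. Moving it past $b_\mu$ we obtain
\begin{equation}\label{eq:commute}
J^s\Pi=\sum_\mu b_\mu\,(1-S_{\kappa_\mu-1})J^sv+\sum_\mu\sum_{k\ge\kappa_\mu}\sum_{i\le k+m}R_{\mu ki},
\end{equation}
where
\[
R_{\mu ki}(x):=\int_{\bR^n}K^s_i(x-y)\,\big(b_\mu(y)-b_\mu(x)\big)P_kv(y)\,\mathrm dy.
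\]
By \eqref{eq:kernel} and \eqref{eq:Pi}, the first sum in \eqref{eq:commute} is pointwise $\lesssim V\,(Nv+MNv)$. By \eqref{eq:factors} its $L_p$-norm is $\lesssim1$.

To estimate the second sum, fix $0<\epsilon<\min\{s,1\}$. For all $x,y\in\bR^n$ we have
\begin{equation}\label{eq:hoelder}
|b_\mu(y)-b_\mu(x)|\lesssim\big(2^{\kappa_\mu}|x-y|_\omega\big)^\epsilon\big(\beta_\mu(x)+\beta_\mu(y)\big).
\end{equation}
If $2^{\kappa_\mu}|x-y|_\omega\ge1$, this follows from $|b_\mu|\lesssim\beta_\mu$. Otherwise we change $y$ to $x$ in one factor at a time and use \eqref{eq:local}, which applies because $k_j\le\kappa_\mu$ for all $j\ne\ell$.

Let $g:=\sup_k2^{ks}|P_kv|$, so that $\|g\|_q\lesssim1$ by \eqref{eq:sandwich} and \eqref{eq:factors}. By \eqref{eq:kernel} we have $|z|_\omega^\epsilon\,|K^s_i(z)|\lesssim2^{i(s-\epsilon)}\eta_i(z)$. Together with \eqref{eq:hoelder} and $|P_kv|\le2^{-ks}g$ this gives
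\[
|R_{\mu ki}|\lesssim c_{\mu ki}\,\big(\beta_\mu\,Mg+\eta_i*(\beta_\mu g)\big),\qquad
c_{\mu ki}:=2^{(\kappa_\mu-k)\epsilon}\,2^{(i-k)(s-\epsilon)}.
\]
Two geometric series show that $\sum_{k\ge\kappa_\mu}\sum_{i\le k+m}c_{\mu ki}\lesssim1$, uniformly in $\mu$. Now let $h\ge0$ with $\|h\|_{p'}\le1$. As $\eta_i$ is even, $\int h\cdot\eta_i*(\beta_\mu g)\le\int\beta_\mu\,g\,Mh$. Summing over $i$, $k$ and finally $\mu$, we arrive at
\[
\int_{\bR^n}h\sum_{\mu,k,i}|R_{\mu ki}|\,\mathrm dx
\lesssim\int_{\bR^n}V\,(h\,Mg+g\,Mh)\,\mathrm dx
\lesssim\|V\|_r\|g\|_q\|h\|_{p'}\lesssim1,
\]
because $1/r+1/q+1/p'=1$. By the duality of the scalar spaces $L_p$ and $L_{p'}$, the second sum in \eqref{eq:commute} has $L_p$-norm $\lesssim1$ as well. Hence $\|\Pi\|_{H^{s,\omega}_p}\lesssim1$.

This establishes \eqref{eq:goal} in every case and proves Theorem~\ref{thm:main}. \qed

\section*{Appendix}
\renewcommand{\thesection}{A}\setcounter{theorem}{0}

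Here we verify the standard facts used in Section~\ref{sec:proof}. We quote the scalar maximal theorem \cite[Chapter~I, Theorem~1]{St}: the Hardy--Littlewood maximal operator on a Euclidean space is bounded on $L_q$ for $1<q\le\infty$.

\subsection*{Kernel Estimates}

\begin{lemma}\label{lem:kernels}
The operator $M$ is bounded on $L_q(\bR^n)$ for $1<q\le\infty$, and \eqref{eq:kernel} and \eqref{eq:local} hold.
\end{lemma}

\begin{proof}
The set $Q_i:=\{|x|_\omega\le2^i\}$ is a product of Euclidean balls in $\bR^{n_1},\dots,\bR^{n_\nu}$, and its measure is $|Q_i|=2^{id}|Q_0|$. We have $\eta_k\lesssim\sum_{i\ge0}2^{-i}|Q_{i-k}|^{-1}\mathbf 1_{Q_{i-k}}$. Therefore $Mg\lesssim M_1\cdots M_\nu g$, where $M_j$ is the Hardy--Littlewood operator in the variable $x_j$. This proves the first assertion.

For $k\ge1$ we have $K^t_k=2^{kt}2^{kd}\psi_k\circ\delta_{2^k}$, where $\psi_k$ has the Fourier transform
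\[
\Big(2^{-2k\dot\omega}+\sum_{i=1}^\nu|\xi_i|^{2\dot\omega/\omega_i}\Big)^{t/2\dot\omega}\big(\varphi(\xi)-\varphi(\delta_2\xi)\big).
\]
The second factor is supported in $\{1/2\le|\xi|_\omega\le2\}$. The sum over $i$ is a polynomial, and it is bounded away from zero on this set. Hence the $\psi_k$ form a bounded subset of $\cS(\bR^n)$, and $|\psi_k(x)|\lesssim(1+|x|_\omega)^{-d-2}$. Since also $K^t_0\in\cS(\bR^n)$, the first estimate in \eqref{eq:kernel} follows.

The kernel of $S_{k+1}$, $k\ge-1$, is $2^{kd}\psi\circ\delta_{2^k}$ for a fixed $\psi\in\cS(\bR^n)$, which gives the second estimate in \eqref{eq:kernel}. If $|h|_\omega\le1$, then $|h|\lesssim|h|_\omega$, because $\omega_i\ge1$. The decay of $\psi$ and the mean value theorem then yield
\[
|\psi(z+h)|\lesssim\eta_0(z),\qquad|\psi(z+h)-\psi(z)|\lesssim|h|_\omega\,\eta_0(z),\qquad z\in\bR^n.
\]
Inserting these bounds with $h=\delta_{2^k}(y-x)$ into $P_ku=S_{k+1}P_ku$ we obtain \eqref{eq:local}.
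\end{proof}

\subsection*{Density}

\begin{lemma}\label{lem:density}
Let $1<p<\infty$, and let either $s>0$ and $X\in\{B,H\}$, or $s=0$ and $X=H$. Then $X^{s,\omega}_p(\bR^n,E)$ embeds into $L_p(\bR^n,E)$ and contains $\cS_c$ as a dense subspace.
\end{lemma}

\begin{proof}
For $s=0$ the embedding is trivial. For $s>0$ it follows from $\|P_ku\|_p\lesssim2^{-ks}\|u\|_{X^{s,\omega}_p}$, which holds by definition if $X=B$ and by \eqref{eq:kernel} if $X=H$.

Next, $S_iu\to u$ in $X^{s,\omega}_p(\bR^n,E)$. For $X=H$ this holds because the $S_i$ form an approximate identity and commute with $J^s$. For $X=B$ it holds because they are uniformly bounded on $L_p(\bR^n,E)$ and $P_k(1-S_i)=0$ for $k<i$. Finally, each $S_i$ maps $L_p(\bR^n,E)$ boundedly into $X^{s,\omega}_p(\bR^n,E)$, and it maps the dense subspace $\cS(\bR^n,E)$ into $\cS_c$. So $S_iu$ lies in the closure of $\cS_c$.
\end{proof}

\end{document}
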